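\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\Hn}[2]{\Vert #1\Vert_{H^{#2}}}
\newcommand{\Cn}[2]{\Vert #1\Vert_{C^{#2}}}
\newcommand{\Sn}[1]{\Vert #1\Vert_{L^\infty}}

\begin{document}

\title[Abelian Vortices in the Adiabatic Limit: A Short Proof]
{A Short Proof of the Smooth Convergence of Abelian Vortices Without Common Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adiabatic limit of abelian vortices without common zeros is governed by a
Kazdan--Warner equation with a large parameter $s$. C.-C.~Liu proved that, on any
closed Riemannian manifold, the solutions are bounded in all Sobolev spaces and
converge smoothly as $s\to\infty$. We give a short proof. After one
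differentiation, the exponential can be eliminated from the equation, leaving a
quadratic term in which the parameter does not appear. The ordinary elliptic
bootstrap is then uniform in $s$. The argument also gives the sharp rate $s^{-2}$
in every norm.
\end{abstract}

\maketitle

\section{Introduction}

Abelian vortices are the minimizers of a Yang--Mills--Higgs energy which goes back
to the Ginzburg--Landau theory of superconductors (see \cite{JT}). On a Hermitian
line bundle over a closed K\"ahler manifold, a vortex consists of an integrable
unitary connection $D$ and holomorphic sections $\phi_1,\ldots,\phi_N$ with
\[
\sqrt{-1}\Lambda F_D+\frac{s^2}{2}\Big(\sum_{i=1}^N|\phi_i|^2-1\Big)=0.
\]
Bradlow \cite{Br} showed that, along a complex gauge orbit, this condition becomes a
scalar equation of the type solved by Kazdan and Warner \cite{KW}. Its coefficient
$h$ is strictly negative exactly when the sections have no common zero. In that case
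the adiabatic limit $s\to\infty$ is described by the following theorem of Liu
\cite[Theorems 1.3 and 3.4]{L}, who applied it to a conjecture of Baptista \cite{Ba}
on the $L^2$ metric of the vortex moduli space. We write
$\Delta=\operatorname{div}\operatorname{grad}$, and $H^{l,p}$ for the space of
functions with $l$ derivatives in $L^p$.

\begin{theorem}[Main Theorem]\label{main}
Let $M$ be a closed Riemannian manifold and $h<0$ a smooth function on $M$. Given
$c_1\in\mathbb{R}$ and $c_2>0$, put $c(s)=c_1-c_2s^2$, and fix any $s_0>0$ with
$c(s_0)<0$. For every $s\geq s_0$, the equation
\begin{equation}\label{original}
\Delta\varphi_s=c(s)-s^2he^{\varphi_s}
\end{equation}
has exactly one smooth solution. If $\varphi_\infty=\log(c_2/(-h))$ denotes the
solution of $he^{\varphi_\infty}+c_2=0$, then
\begin{equation}\label{rate}
\Vert\varphi_s-\varphi_\infty\Vert_{H^{l,p}}\leq C_l\,s^{-2}
\qquad(s\geq s_0,\ l\geq0,\ 1\leq p\leq\infty),
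\end{equation}
with $C_l$ independent of $s$. In particular, in every $H^{l,p}$ the family
$\{\varphi_s\}_{s\geq s_0}$ is bounded and tends to $\varphi_\infty$ as
$s\to\infty$.
\end{theorem}

The statement in \cite{L} is for sufficiently large $s$ and has no rate. Solvability
for a fixed $s$ is classical \cite{KW}. The difficulty lies in bounding derivatives
uniformly, because a bootstrap applied directly to \eqref{original} loses a factor
$s^2$ at every step. Liu traps $\varphi_s$ between a subsolution and a
supersolution, constructs approximate solutions $v_s$, proves a refined estimate for
$s^2(e^{\varphi_s}-e^{v_s})$, and applies the maximum principle to each derivative
of $\varphi_s-v_s$. The last step requires expanding derivatives of every order of
the two exponentials, and commuting those derivatives with $\Delta$.

We replace this by one identity. In a suitable normalization, \eqref{original} reads
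$\Delta u+f=\lambda(e^u-1)$, with $f$ fixed and $\lambda=-c(s)$. Call the common
value of the two sides $w$. Then $dw=(\lambda+w)\,du$, that is,
\[
d(\lambda u-\Delta u)=df-w\,du,\qquad w=\Delta u+f.
\]
The exponential has disappeared, and $\lambda$ occurs only in the linear operator
$\lambda-\Delta$, where it has the favorable sign. The maximum principle bounds $w$,
and each use of the identity gains one derivative. We need no approximate solutions,
higher chain rule or curvature commutators, and $s$ is never required to be large.
The one estimate we add to the tools of \cite{L} is the standard product inequality
in $H^{k,2}\cap L^\infty$.

Several ingredients have precedents. The bound on $w$ is equivalent to the one that
Liu obtains from his sub- and supersolutions. Ricciardi \cite{R} used an iteration
in the algebras $H^{k,2}\cap L^\infty$ to obtain uniform bounds in a singular limit
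of Maxwell--Chern--Simons vortices. Armstrong and Serfaty \cite{AS} study the same
type of equation on Euclidean space, for Coulomb gases. They use the same maximum
principle argument, and they also remove the exponential, by passing to a divergence
form equation for a quotient of densities. Their higher estimates come from a
sequence of approximate solutions and De Giorgi--Schauder theory. Doan \cite{D}
proves uniform interior bounds for generalized Kazdan--Warner equations, starting
from integral estimates with cutoff functions. The results of \cite{AS} and \cite{D}
are local, and our argument does not replace them. The contribution here is the use
of the identity above, which on a closed manifold reduces all the higher estimates
to the usual bootstrap.

Sections 2 and 3 contain the complete proof of Theorem \ref{main}. Sections 4 and 5
are supplements, on the dependence on parameters and on sharpness.

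\section{Backgrounds and Statement of the Estimate}

Treating each component separately, we assume that $M$ is connected, of dimension
$n\geq1$. For $s\geq s_0$, set
\begin{equation}\label{substitution}
\lambda=c_2s^2-c_1>0,\qquad f=\Delta\varphi_\infty,\qquad
\varphi_s=\varphi_\infty+\log\frac{\lambda}{c_2s^2}+u.
\end{equation}
Then $\int_Mf=0$ and $-s^2he^{\varphi_s}=\lambda e^u$, so \eqref{original} is
equivalent to
\begin{equation}\label{normal}
\Delta u+f=\lambda(e^u-1).
\end{equation}
The Main Theorem will follow from an a priori estimate for this equation.

\begin{theorem}[Uniform Estimate]\label{estimate}
Let $\mathcal{F}$ be a set of smooth functions on $M$ with integral zero, bounded in
every $C^l$. There are constants $C_l$, depending only on $M$, $\mathcal{F}$ and
$l$, such that every smooth solution $u$ of \eqref{normal} with $\lambda>0$ and
$f\in\mathcal{F}$ satisfies
\[
(1+\lambda)\Cn{u}{l}\leq C_l\qquad(l\geq0).
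\]
\end{theorem}

We abbreviate $H^k=H^{k,2}$, for functions and for one-forms. Besides the Sobolev
embedding $H^k\subset C^l$ for $k>l+n/2$, the proof uses three textbook estimates,
none of which involves $\lambda$. In them $v$ is a smooth function, $\alpha$ is a
smooth one-form, $k\geq0$ is an integer, and $C$ depends only on $M$ and $k$.

The first is the gradient estimate
\begin{equation}\label{gradient}
\Sn{dv}\leq C\Sn{\Delta v},
\end{equation}
which holds because the gradient of the Green's function is
$O(\operatorname{dist}^{1-n})$, hence integrable \cite[Chapter 4]{A}. The second is
Moser's product inequality
\begin{equation}\label{product}
\Hn{v\alpha}{k}\leq C\big(\Sn{v}\Hn{\alpha}{k}+\Hn{v}{k}\Sn{\alpha}\big).
\end{equation}
It is proved on $\mathbb{R}^n$ in \cite[Chapter 13, \S3]{T} and passes to $M$ by a
partition of unity. For the third, let $0<\mu_1\leq\mu_2\leq\cdots$ be the nonzero
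eigenvalues of $-\Delta$, and let $v_j$ be the coefficients of $v$ along
corresponding orthonormal eigenfunctions. Then
\begin{equation}\label{spectral}
C^{-1}\Hn{dv}{k}^2\leq\sum_{j\geq1}\mu_j^{k+1}v_j^2\leq C\Hn{dv}{k}^2.
\end{equation}
This is the spectral description of the $H^{k+1}$ norm \cite[Chapters 4 and 5]{T},
applied to $v$ minus its mean, together with the Poincar\'e inequality.

\section{Main Constructions}

We begin with the linear estimate.

\begin{lemma}\label{linear}
For each $k\geq0$ there is a constant $C$ such that, for all $\lambda>0$ and all
smooth $v$,
\[
\Hn{dv}{k+2}+\lambda\Hn{dv}{k}\leq C\Hn{d(\lambda v-\Delta v)}{k}.
\]
\end{lemma}

\begin{proof}
The operator $\lambda-\Delta$ multiplies $v_j$ by $\lambda+\mu_j$, and
$\mu_j^2+\lambda^2\leq(\lambda+\mu_j)^2$. Now apply \eqref{spectral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Here ``bounded'' means bounded independently of $\lambda$, $f$ and $u$. Put
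\[
w:=\Delta u+f=\lambda(e^u-1).
\]
At a maximum point of $u$, the function $w$ is also maximal, and $w\leq f$ there
because $\Delta u\leq0$. Arguing likewise at a minimum point, we get
\begin{equation}\label{sup}
\Sn{w}\leq\Sn{f}.
\end{equation}
So $w$ and $\Delta u=w-f$ are bounded in $L^\infty$, and by \eqref{gradient} so is
$du$.

Differentiating the two expressions for $w$ gives
$d\Delta u+df=\lambda e^u\,du=(\lambda+w)\,du$, or
\begin{equation}\label{identity}
d(\lambda u-\Delta u)=df-w\,du.
\end{equation}

We claim that $w$ and $du$ are bounded in $H^k$ for every $k$. We have just seen
this for $k=0$. If it holds for $k$, then the right side of \eqref{identity} is
bounded in $H^k$ by \eqref{product}, and Lemma \ref{linear} gives
\begin{equation}\label{step}
\Hn{du}{k+2}+\lambda\Hn{du}{k}\leq C.
\end{equation}
Hence $du$ and $w=\Delta u+f$ are bounded in $H^{k+1}$, which proves the claim.

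Thus \eqref{step} holds for every $k$, and by the Sobolev embedding
$(1+\lambda)\,du$ is bounded in every $C^l$. Finally,
$\lambda\int_M(e^u-1)=\int_M(\Delta u+f)=0$, so $u$ vanishes somewhere and
$\Sn{u}\leq\operatorname{diam}(M)\Sn{du}$.
\end{proof}

The next statement is due to Kazdan and Warner \cite{KW}. We include a proof, since
with Theorem \ref{estimate} in hand the usual continuity method gives it at once.

\begin{proposition}[Existence and Uniqueness]\label{existence}
For every $\lambda>0$ and every smooth $f$ with $\int_Mf=0$, equation
\eqref{normal} has exactly one smooth solution.
\end{proposition}

\begin{proof}
If $u_1$ and $u_2$ are solutions, then at a maximum point of $u_1-u_2$ we have
$\lambda(e^{u_1}-e^{u_2})=\Delta(u_1-u_2)\leq0$. Hence $u_1\leq u_2$ everywhere, and
$u_1=u_2$ by symmetry.

Consider the set of $t\in[0,1]$ for which $\Delta u+tf=\lambda(e^u-1)$ has a smooth
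solution. It contains $0$, with $u=0$. It is closed, by Theorem \ref{estimate} for
$\mathcal{F}=\{tf:0\leq t\leq1\}$ and the Arzel\`a--Ascoli theorem. It is open by
the implicit function theorem. Indeed, by Schauder theory \cite[Chapters 3 and
4]{A}, the linearization $\Delta-\lambda e^u\colon C^{2,1/2}\to C^{0,1/2}$ is
invertible since $\lambda e^u>0$, and solutions of class $C^{2,1/2}$ are smooth. The
set therefore contains $1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem \ref{main}]
By \eqref{substitution} and Proposition \ref{existence}, $\varphi_s$ exists and is
unique. Theorem \ref{estimate}, for $\mathcal{F}=\{\Delta\varphi_\infty\}$, gives
\[
\Cn{\varphi_s-\varphi_\infty}{l}\leq
\Big|\log\Big(1-\frac{c_1}{c_2s^2}\Big)\Big|+\frac{C_l}{1+c_2s^2-c_1}.
\]
The right side is continuous on $[s_0,\infty)$ and is $O(s^{-2})$ at infinity. Since
$M$ is compact, the $C^l$ norm controls all the $H^{l,p}$ norms, and \eqref{rate}
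follows.
\end{proof}

\section{Estimates for Baptista's Conjecture}

In the application to Baptista's conjecture, $h$ depends on a point of the moduli
space, and one needs convergence of the derivatives in those directions too. In
\cite[Lemma 4.4]{L} this takes a second long computation. It also follows from the
method above. We treat only this analytic step, and refer to \cite{L} for the
geometry.

\begin{proposition}[Dependence on Parameters]\label{parameters}
Let $U\subset\mathbb{R}^m$ be open, $K\subset U$ compact, and $h$ smooth and
negative on $U\times M$. Define $\varphi_s(t,\cdot)$ and $\varphi_\infty(t,\cdot)$
from $h(t,\cdot)$ as in Theorem \ref{main}. Then $\varphi_s$ is smooth on
$U\times M$, and as $s\to\infty$ every derivative of $\varphi_s-\varphi_\infty$ is
$O(s^{-2})$, uniformly on $K\times M$.
\end{proposition}

\begin{proof}
Smoothness follows from uniqueness and the implicit function theorem, applied as in
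Proposition \ref{existence} in each $C^{l+2,1/2}$. Let $t\in K$, and take $s$ so
large that $\lambda\geq1+2\sup_{K\times M}|f|$. Then $\lambda+w\geq\lambda/2$ by
\eqref{sup}. Write $\p^R$ for derivatives in $t$. By \eqref{substitution}, it
suffices to show that $\lambda\,\p^Ru$ is bounded in every $C^l(M)$, uniformly in
$s$ and $t$. Such a bound also controls $\p^Ru$ and
$\p^Rw=\Delta\p^Ru+\p^Rf$.

We use induction on $|R|$, the case $R=0$ being Theorem \ref{estimate}. Let
$v=\p^Ru$ with $|R|\geq1$. Differentiating
$\Delta\p_iu+\p_if=(\lambda+w)\,\p_iu$ gives
\[
(\lambda+w)v-\Delta v=q,
\]
where $q$ is a fixed linear combination of $\p^Rf$ and of products $\p^Aw\,\p^Bu$
with $|A|,|B|<|R|$. Thus $q$ is bounded in every $C^l(M)$. The maximum principle
gives $\lambda\Sn{v}\leq2\Sn{q}$. Hence $\Delta v$ is bounded in $L^\infty$, and by
\eqref{gradient} so is $dv$. Lemma \ref{linear} now yields
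\[
\Hn{dv}{k+2}+\lambda\Hn{dv}{k}\leq C\Hn{d(q-wv)}{k}\leq C'\big(1+\Hn{dv}{k}\big).
\]
By induction on $k$, $\lambda v$ is bounded in every $H^k$, and so in every
$C^l(M)$.
\end{proof}

\section{Remarks on Sharpness}

The condition $c(s_0)<0$ in Theorem \ref{main} cannot be relaxed, since integrating
\eqref{original} gives
$c(s)\operatorname{vol}(M)=s^2\int_Mhe^{\varphi_s}<0$.

Nor can the rate be improved. By \eqref{original} and Theorem \ref{main},
\[
c_2s^2\big(e^{\varphi_s-\varphi_\infty}-1\big)=\Delta\varphi_s-c_1
\longrightarrow\Delta\varphi_\infty-c_1
\]
smoothly as $s\to\infty$. On a connected manifold the limit vanishes identically
only if $c_1=0$ and $h$ is constant, and in that case $\varphi_s=\varphi_\infty$ for
all $s>0$.

\end{document}
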